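\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[parfill]{parskip}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\alg}{\mathsf{ALG}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\bad}{\mathsf{Bad}}
\newcommand{\Ranking}{\textsc{Ranking}}
\newcommand{\Flip}{\textsc{Flip}}
\newcommand{\RankFlip}{\textsc{RankFlip}}

\title{When Does Convexity Help in Online Matching?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When resources are ordered, as time slots and frequency channels are, a request typically accepts an interval of them. Feng, Tang, Wang, and Wu showed that the optimal competitive ratio for online matching on such convex bipartite graphs is $1-1/e$ in general, and at least $2/3$ when all intervals have the same length. We determine which classes of convex graphs admit a ratio above $1-1/e$, and we determine the improvement up to a constant factor. The answer depends on one parameter, the \emph{branching depth} $h$, which is the largest depth of a complete binary tree of nested intervals. For every class closed under deleting vertices and duplicating requests, the optimal ratio is $1-1/e+\Theta(1/h)$. Thus the barrier can be broken if and only if the class excludes some binary tree. The optimal ratio is $1-1/e+\Theta(1/\log m)$ on all convex graphs with $m$ offline vertices, and $1-1/e+\Theta(1/\log\Delta)$ when lengths differ by a factor of at most $\Delta\ge2$. It exceeds $1-1/e$ by a constant on doubly convex graphs. Our algorithm rounds the ranks of \Ranking{} into layers and lets each request flip a coin to break ties to the left or to the right.
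\end{abstract}

\section{Introduction}

In online bipartite matching, requests arrive one by one, and each must at once be given a free compatible resource or be rejected. Karp, Vazirani, and Vazirani~\cite{KVV} proved that \Ranking{} serves, in expectation, a $1-1/e$ fraction of the offline optimum, and that no algorithm guarantees more. With $m$ resources, the best possible improvement is only $O(1/m)$~\cite{KVV,Feige}.

The instances behind this bound treat the resources as interchangeable. In many systems the resources lie on a line instead. A patient accepts any appointment in a window, and a transmitter accepts any channel in a band. The compatibility graph is then \emph{convex}~\cite{Glover}: the offline vertices have a known order, and each request is adjacent to an interval in that order.

Feng, Tang, Wang, and Wu~\cite{FTWW} asked whether this structure allows a ratio above $1-1/e$, and they answered the question in two extreme cases. For unrestricted intervals it does not. For intervals of one common length it does: their algorithm \Flip{}, which tosses one coin and then always takes the leftmost or always the rightmost free neighbor, is $2/3$-competitive.

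Most convex graphs fall between these cases. Customers may have windows of a few different lengths. Requests may have a fixed tolerance while capacity is spread unevenly over the line. Neither \Flip{} nor \Ranking{} handles such instances. Suppose the requests $[2i-1,2i+1]$ arrive first, followed by one singleton at every odd position. This graph, which appears in D\"urr, Konrad, and Renault~\cite{DKR}, has only two lengths, and both branches of \Flip{} match about half of the optimum. \Ranking{} ignores the order, and its ratio is $1-1/e$ already on a single chain of nested intervals. We therefore ask:
\begin{center}
\emph{Which families of intervals allow a ratio above $1-1/e$, and by how much?}
\end{center}

\subsection{Our Results}

We show that there is exactly one obstruction.

\begin{definition}[Branching Depth]
A \emph{nest} of depth $1$ is a nonempty interval, called its root. A nest of depth $h+1$ consists of a root interval and two nests of depth $h$ whose roots are disjoint subsets of it. The \emph{branching depth} of a set of requests, or of a convex graph, is the largest depth of a nest formed by the neighborhoods of its requests.
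\end{definition}

Let $T_h$ be the convex graph whose offline vertices are the $2^{h-1}$ leaves of a complete binary tree with $h$ levels, and which has one request for each node, adjacent to the leaves below that node. Its branching depth is $h$. In contrast, intervals of equal length have branching depth $1$, and so does an arbitrarily long chain of nested intervals.

Call a class $\mathcal C$ of convex graphs, each given with its offline order, \emph{closed} if it contains a graph with an edge and is closed under deleting vertices and duplicating requests. Let $h(\mathcal C)$ be the supremum of the branching depths in $\mathcal C$. Let $\Gamma(\mathcal C)$ be the optimal competitive ratio of a randomized algorithm on $\mathcal C$.

\begin{theorem}[Classification]\label{thm:main}
There is an absolute constant $c>0$ such that every closed class $\mathcal C$ satisfies
\[
1-\frac1e+\frac{c}{h(\mathcal C)}\ \le\ \Gamma(\mathcal C)\ \le\ 1-\frac1e+\frac{15}{h(\mathcal C)},
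\]
where $1/\infty=0$. In particular, $\Gamma(\mathcal C)>1-1/e$ if and only if $T_h\notin\mathcal C$ for some $h$.
\end{theorem}

The two inequalities come from the next two theorems. The algorithms run in polynomial time for $h\le m$ and need to know only an upper bound $h$ on the branching depth.

\begin{theorem}\label{thm:alg}
On convex graphs of branching depth at most $h$, there is
\begin{itemize}
\item[(a)] a deterministic fractional algorithm with ratio at least $1-\frac1e+\frac{1}{710h}$;
\item[(b)] a randomized integral algorithm with ratio at least $1-\frac1e+\frac ch$, for an absolute constant $c>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:hard}
Fix $h,d\ge1$, and replace every offline vertex of $T_h$ by $d$ consecutive copies. No fractional or randomized algorithm has a ratio above $1-\frac1e+\frac{15}{h}$ on the graphs obtained from this one by deleting and duplicating requests.
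\end{theorem}

These theorems give the order of the optimal improvement under several natural restrictions. A graph is \emph{doubly convex} if its requests can also be ordered so that every offline vertex has consecutive neighbors.

\begin{corollary}\label{cor:examples}
For each restriction below, the optimal randomized ratio on convex graphs exceeds $1-1/e$ by the stated amount. All hidden constants are absolute.
\begin{center}
\begin{tabular}{ll}
\hline
Restriction & Improvement over $1-1/e$\\
\hline
at most $m$ offline vertices, arbitrary intervals & $\Theta(1/\log(2m))$\\
all lengths in $[d,\Delta d]$, for any integer $d\ge1$ and $\Delta\ge1$ & $\Theta(1/\log(2\Delta))$\\
at most $k$ distinct lengths, of any sizes & $\Theta(1/k)$\\
no interval lies in the interior of another & $\Theta(1)$\\
doubly convex & $\Theta(1)$\\
\hline
\end{tabular}
\end{center}
\end{corollary}

The first row shows that convexity helps even with no further assumption: the improvement is of order $1/\log m$, compared with $O(1/m)$ for general graphs. The fourth row covers requests with a fixed tolerance and resources placed anywhere on the line.

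Our bounds are tight in order only. The proof of Theorem~\ref{thm:alg}(b) gives the minute constant $c=2^{-420}$, which we have not tried to optimize. For intervals of equal length, the ratio $2/3$ of~\cite{FTWW} is better than ours, and we do not determine the exact ratio in that case.

\subsection{Our Techniques}

\paragraph{Layers and Bad Requests.}
Divide the load, or the rank, of every offline vertex into $K$ layers, and serve each request from the lowest available layer. With arbitrary tie-breaking, the usual primal-dual bound falls short of $1-1/e$ by $\Theta(1/K)$. It exceeds $1-1/e$ by $\Theta(1/K)$ if, whenever a request is served in layer $k$, its partner in the optimum eventually completes layer $k$. We call a request \emph{bad} if this fails, and we aim to make the fraction of bad requests a small constant.

\paragraph{Serving from Both Ends.}
We break ties toward the left end or the right end of the interval, with equal probability for each request. Consider a group of intervals with a common point. When a bad request moves toward its partner's side, it is served beyond the partner. At any given position this can happen in only one layer, namely the lowest layer left incomplete between that position and the common point. Hence bad requests account for only an $O(1/K)$ fraction of the capacity that the group spans. Branching depth $h$ lets us cover the requests by groups that overlap at most $3h$ times. The bad fraction is then $O(h/K)$, and $K=\Theta(h)$ suffices.

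\paragraph{From Fractional to Integral.}
With random ranks, the vertices that absorb bad requests form a monotone subsequence of a random word. A union bound controls this subsequence when the intervals have length at least $K^4$. Shorter intervals need fewer layers, so we choose one length scale at random and use plain \Ranking{} on all other scales. For intervals of constant length, \Ranking{} itself has constant slack.

\paragraph{The Hard Instance.}
We adapt the recursive construction of~\cite{FTWW}, which uses $k!$ offline vertices for $k$ rounds. After a random $1/k$ fraction of a tree node is dropped, the remainder splits into nodes that are, on average, only two levels deeper. A binary tree of depth $O(k)$ therefore supports $k$ rounds.

\subsection{Other Related Work}

\paragraph{Layered Algorithms.}
Our fractional algorithm is a layered form of \textsc{Balance}~\cite{KP} with a particular tie-breaking rule. D\"urr et al.~\cite{DKR} studied \Ranking{} with $K$ random categories and a fixed tie-breaking order. Their guarantee approaches $1-1/e$ from below. Feng and Niazadeh~\cite{FN} proved that $1-(1-1/K)^K$ is the optimal fractional ratio when requests arrive in $K$ batches. The same expression appears in both of our bounds, although our requests are not batched. We use the gain-sharing analysis of Devanur, Jain, and Kleinberg~\cite{DJK}. The choice between the leftmost and the rightmost neighbor comes from \Flip{}~\cite{FTWW}. Unlike \Flip{}, we make this choice afresh for each request, and only within a layer.

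\paragraph{Online Matching with Bounded Degree.}
If requests have degree at most $D$, the fractional ratio $1-(1-1/D)^D=1-1/e+\Theta(1/D)$ is achievable~\cite{BJN}. Further degree assumptions are studied in~\cite{NW,CW}. Branching depth places no bound on degrees. For convex graphs of degree at most $D$, Corollary~\ref{cor:examples} gives the larger improvement $\Theta(1/\log D)$.

\paragraph{Convex and Geometric Matching.}
Glover~\cite{Glover} solved the offline problem by a greedy rule. Online variants have been considered with reassignments~\cite{AAB} and on random geometric graphs on the line~\cite{SNLMP}. The graphs in the latter model are doubly convex, so our results give a guarantee for its worst-case version. For laminar families, branching depth is the Horton--Strahler number~\cite{Strahler} of the containment forest.

\section{Preliminaries}

\paragraph{Notations.}
We write $[k]=\{1,\dots,k\}$, and $[a,b]$ for an interval of integers. The offline set is $U=[m]$, and smaller vertices are to the left. Each request $v\in V$ has a nonempty neighborhood $N(v)=[a_v,b_v]$, whose size is the \emph{length} of $v$. An oblivious adversary fixes the graph $G$ and the arrival order. An algorithm has ratio $\Gamma$ if $\E[\alg]\ge\Gamma\cdot\opt$ on every instance. A fractional algorithm may split the unit mass of a request among its neighbors, each of which has unit capacity.

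Fix a maximum matching $M^\star$, and let $n=|M^\star|\ge1$. Let $U^\star$ be the set of offline vertices it covers. For a request $v$ covered by $M^\star$, let $v^\star$ be its partner.

A \emph{group} is a set $C$ of requests together with a common neighbor, called its \emph{center}. Its \emph{span} is the interval $S(C)=\bigcup_{v\in C}N(v)$. The algorithmic proofs use branching depth only through the following lemma. The groups are needed only in the analysis.

\begin{lemma}[Grouping]\label{lem:group}
A set of requests of branching depth at most $h$ can be partitioned into groups so that every offline vertex lies in at most $3h$ spans.
\end{lemma}
\begin{proof}
Define the \emph{order} of a request as the largest depth of a nest, within the given set, rooted at its neighborhood. Orders lie in $[h]$, and no interval contains two disjoint intervals of its own order. We treat each order separately.

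For $i=1,2,\dots$, let $J_i$ be a remaining interval with the smallest right endpoint, and let $c_i$ be that endpoint. Form group $i$ from all remaining requests adjacent to $c_i$, and remove them. The intervals that remain lie strictly to the right of $c_i$. Set $c_0=0$, and set $c_i=m+1$ after the last group.

The intervals $J_i$ are disjoint. An interval in group $i$ starts after $c_{i-1}$. It ends before $c_{i+2}$, since otherwise it would contain both $J_{i+1}$ and $J_{i+2}$. So a vertex $u$ with $c_t\le u<c_{t+1}$ can lie only in the spans of groups $t-1$, $t$, and $t+1$.
\end{proof}

\section{The Fractional Algorithm: A Warm-up Analysis}

Cut the capacity of each offline vertex into $K\ge2$ layers of size $1/K$, numbered from $1$ to $K$.

\begin{tcolorbox}[title=\textsc{Layered Flip}]
A request pours its mass continuously, until the mass is used up or all its neighbors are full. At each moment, let $k$ be the lowest layer in which some neighbor has room. Among the neighbors with room in layer $k$,
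\begin{itemize}
\item pour into layer $k$ of the leftmost one at rate $1/2$;
\item pour into layer $k$ of the rightmost one at rate $1/2$.
\end{itemize}
\end{tcolorbox}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(a)]
Let $q=1-1/K$ and $p_k=q^{K-k}$. When $v$ pours mass $x$ into layer $k$ of $u$, add $p_kx$ to $\alpha_u$ and $(1-p_k)x$ to $\beta_v$. Then $\alg=\sum_u\alpha_u+\sum_v\beta_v$. Each vertex fills its layers in order. If $\ell(u)$ is the final number of full layers of $u$, then
\[
\alpha_u\ge\frac1K\sum_{k\le\ell(u)}p_k=q^{K-\ell(u)}-q^K.
\]

Let $v$ be covered by $M^\star$, and consider a moment at which it pours into layer $k$. Every $u\in N(v)$ has $\ell(u)\ge k-1$. Call the moment \emph{bad} if $\ell(v^\star)=k-1$. The quantity $\alpha_{v^\star}+1-p_k$ is at least $1-q^K-p_k/K$ at a bad moment, and at least $1-q^K$ at any other moment. If $v$ has mass left over, then $v^\star$ is full and $\alpha_{v^\star}\ge1-q^K$. Integrating over the unit mass of $v$ and summing over $v$ gives
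\begin{equation}\label{eq:frac}
\alg\ge(1-q^K)n+\sum_{u\notin U^\star}\alpha_u-\frac BK,
\end{equation}
where $B$ is the total mass poured at bad moments, with mass in layer $k$ weighted by $p_k$.

Apply Lemma~\ref{lem:group} to the requests covered by $M^\star$. For a group $C$ with center $c$ and for $u\in S(C)$, let $\varphi_C(u)$ be one plus the minimum of $\ell$ over the vertices between $c$ and $u$, inclusive. Consider a bad moment of $v\in C$ in layer $k$, and suppose that $v^\star\ge c$. Layer $k$ of $v^\star$ has room, so the right stream enters a vertex $u\ge v^\star$. Since $v^\star\in[c,u]\subseteq N(v)$, we have $\varphi_C(u)=k$. If $v^\star<c$, the same holds for the left stream.

Thus at least half of the mass poured at each bad moment enters layer $\varphi_C(u)$ of a vertex $u\in S(C)$. Over all groups, these layers hold at most $3h/K$ at each $u\in U^\star$. At any other vertex $u$, the weighted mass is at most $\alpha_u$. Therefore
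\[
B\le\frac{6hn}{K}+2\sum_{u\notin U^\star}\alpha_u .
\]
Comparing power series shows that $K\ln(1-\frac1K)\le-1+\ln(1-\frac1{2K})$, so $q^K\le\frac1e(1-\frac1{2K})$. Since $K\ge2$, Equation~\eqref{eq:frac} yields
\[
\frac{\alg}{n}\ge1-\frac1e+\frac1{2eK}-\frac{6h}{K^2}.
\]
For $K=66h$, the last two terms sum to at least $1/(710h)$.
\end{proof}

\section{A Randomized Algorithm: \RankFlip}

The integral algorithm replaces loads by random ranks. It has two parameters: a number of layers $\kappa$ and a set $\mathcal B$ of lengths. A request is \emph{coarse} if its length is in $\mathcal B$, and \emph{exact} otherwise.

\begin{tcolorbox}[title={\RankFlip$(\kappa,\mathcal B)$}]
Give each offline vertex $u$ an independent uniform rank $y_u\in(0,1)$. Its layer is $k(u)=\lceil\kappa y_u\rceil$. A request with a free neighbor is matched as follows.
\begin{itemize}
\item An exact request takes its free neighbor of smallest rank.
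\item A coarse request finds the lowest layer that contains a free neighbor. It tosses a fresh fair coin, and accordingly takes the leftmost or the rightmost free neighbor in that layer.
\end{itemize}
\end{tcolorbox}

For $\mathcal B=\varnothing$ this is \Ranking{}. The final algorithm, given in Section~\ref{sec:mix}, is a random choice among such rules. We ignore ties between ranks and other events of probability zero.

\subsection{Monotonicity and Thresholds}

Fix the ranks, and fix a coin for every request. Each request then takes its free neighbor of smallest \emph{key}. The key of $u$ is $y_u$ for an exact request. For a coarse request it is $(k(u),u)$ or $(k(u),-u)$, compared lexicographically, according as the coin shows left or right.

Suppose one set of free vertices is contained in another. The containment persists after the same request takes its favorite vertex from each set. This has two standard consequences.
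\begin{itemize}
\item Deleting requests cannot increase the size of the matching. It also cannot increase the branching depth. \emph{We therefore assume, in the analysis of the integral algorithm, that $M^\star$ covers every request, so $|V|=n$.}
\item In the run on $G-u$, no request obtains a smaller key than in the run on $G$. Here being unmatched counts as the largest key.
\end{itemize}

The runs on $G$ and $G-u$ agree until $u$ is taken. So $u$ is matched if and only if some adjacent request prefers it to that request's outcome in $G-u$. Hence there is a \emph{threshold} $t_u\in[0,1]$, determined by the coins and the other ranks, such that $u$ is matched if $y_u<t_u$ and unmatched if $y_u>t_u$. Let $r_v$ be the rank of the vertex matched to $v$, with $r_v=1$ if $v$ is unmatched.

\begin{lemma}\label{lem:threshold}
Let $u\in N(v)$.
\begin{itemize}
\item[(a)] If $v$ is exact or unmatched, then $t_u\ge r_v$.
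\item[(b)] Suppose $v$ is coarse and is matched to $w$ in layer $k$. Then $t_u\ge(k-1)/\kappa$. Moreover, $t_u\ge k/\kappa$ if the coin shows right and $u\ge w$, or if it shows left and $u\le w$.
\end{itemize}
\end{lemma}
\begin{proof}
The key that $v$ obtains in $G-u$ is at least the key it obtains in $G$. In each case, every rank $y$ below the claimed bound would give $u$ a key no larger than the latter. Distinct vertices have distinct keys, so $v$ would prefer $u$ with rank $y$ to its outcome in $G-u$. Thus $u$ is matched when $y_u=y$.
\end{proof}

\subsection{From the Matching Size to Bad Requests}

Let $g(y)=e^{y-1}$, so that $1/e\le g'\le1$ on $[0,1]$. As in~\cite{DJK}, a matched edge $(u,v)$ gives $g(y_u)$ to $u$ and $1-g(y_u)$ to $v$. The expected share of $u$ is $\E[g(t_u)]-1/e$, which is at least $\E[t_u]/e$. The share of $v$ is $1-g(r_v)$. Let $X=\sum_{u\notin U^\star}\E[t_u]$ be the expected number of matched vertices outside $U^\star$. Summing the shares gives
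\begin{equation}\label{eq:dual}
\E[\alg]\ge\Big(1-\frac1e\Big)n+\sum_{v\in V}\E\big[g(t_{v^\star})-g(r_v)\big]+\frac Xe .
\end{equation}
By Lemma~\ref{lem:threshold}(a), exact requests and unmatched requests contribute nonnegative terms to the sum.

\begin{definition}[Bad Request]
A coarse request $v$ is \emph{bad} if it is matched in some layer $k$ and $t_{v^\star}<k/\kappa$. Let $\bad$ be the number of bad requests.
\end{definition}

\begin{lemma}\label{lem:gain}
Let $Z$ be the expected number of matched coarse requests. Then
\[
\E[\alg]\ge\Big(1-\frac1e\Big)n+\frac{Z^2}{4e\kappa n}-\frac{\E[\bad]}{\kappa}+\Big(1-\frac1{2\kappa}\Big)\frac Xe .
\]
\end{lemma}
\begin{proof}
If $v$ is coarse and is matched in layer $k$, then Lemma~\ref{lem:threshold}(b) gives
\[
g(t_{v^\star})-g(r_v)\ge\frac1e\Big(\frac k\kappa-r_v\Big)-\frac{\mathbf 1[v\text{ is bad}]}{\kappa},
\]
where $k/\kappa-r_v\ge0$. Let $a=Z/(2n)\le1/2$. In expectation, $an$ vertices $u\in U^\star$ satisfy $k(u)/\kappa-y_u<a/\kappa$. So, in expectation, at least $Z-an-X$ matched coarse requests satisfy $k/\kappa-r_v\ge a/\kappa$. The first terms therefore have expected sum at least
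\[
\frac{a}{e\kappa}(Z-an-X)\ge\frac{Z^2}{4e\kappa n}-\frac{X}{2e\kappa}.
\]
Substituting into Equation~\eqref{eq:dual} proves the lemma.
\end{proof}

The quantity $Z$ depends on the parameters of the algorithm. The next lemma bounds it in terms of one fixed run.

\begin{lemma}\label{lem:compare}
For any ranks and coins, \RankFlip$(\kappa,\mathcal B)$ matches at least half as many requests with length in $\mathcal B$ as \Ranking{} does with the same ranks.
\end{lemma}
\begin{proof}
Run the two algorithms side by side. Let $D$ be the set of vertices that are free under \Ranking{} but not under \RankFlip{}. Initially $D$ is empty.

An exact request does not increase $|D|$. Indeed, if it adds a vertex to $D$, then under \Ranking{} it took a vertex of smaller rank, and that vertex leaves $D$. A coarse request matched by \RankFlip{} increases $|D|$ by at most one. A coarse request matched only by \Ranking{} decreases $|D|$ by one. Since $|D|\ge0$, the last kind of request occurs no more often than the second kind.
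\end{proof}

We can now state the guarantee for one set of lengths. It is proved in the next section.

\begin{proposition}\label{prop:band}
Let $\kappa\ge8$. Suppose that all lengths in $\mathcal B$ are at least $\kappa^4$, and that the requests with these lengths have branching depth at most $h_0$, where $h_0\ge1$. Let $fn$ be the expected number of them matched by \Ranking{}. Then \RankFlip$(\kappa,\mathcal B)$ satisfies
\[
\frac{\E[\alg]}{n}\ge1-\frac1e+\frac1\kappa\left(\frac{f^2}{44}-36\sqrt{\frac{h_0}{\kappa}}\right).
\]
\end{proposition}

\section{Bounding the Number of Bad Requests}

\subsection{A Single Group}

For finitely many random variables $Y_\psi$ and any $\lambda>0$, Jensen's inequality gives
\begin{equation}\label{eq:max}
\E\Big[\max_\psi Y_\psi\Big]\le\frac1\lambda\ln\sum_\psi\E\big[e^{\lambda Y_\psi}\big].
\end{equation}

\begin{lemma}\label{lem:onegroup}
Let $C$ be a fixed group of coarse requests with $s:=|S(C)|\ge\kappa^4$. The expected number of bad requests in $C$ is at most $24s/\kappa$.
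\end{lemma}
\begin{proof}
Let $c$ be the center. By symmetry, it suffices to prove the bound $12s/\kappa$ for bad requests with $v^\star\ge c$. Let $S^+=\{u\in S(C):u\ge c\}$, and let $\Psi$ be the set of non-increasing functions from $S^+$ to $[\kappa+1]$. Such a function is determined by the sizes of $\kappa$ superlevel sets, so $|\Psi|\le(s+1)^\kappa$. For $\psi\in\Psi$, define:
\begin{itemize}
\item $A(\psi)$, the number of $v\in C$ that are matched in layer $\psi(b_v)$;
\item $R(\psi)$, the number of those requests whose coin shows right;
\item $B(\psi)$, the number of $u\in S^+$ with $k(u)=\psi(u)$.
\end{itemize}
The run determines a random member $\varphi$ of $\Psi$, given by
\[
\varphi(z)=1+\min_{u\in[c,z]}\lfloor\kappa t_u\rfloor .
\]

Suppose $v$ is bad, is matched in layer $k$, and has $v^\star\ge c$. By Lemma~\ref{lem:threshold}(b), we have $\lfloor\kappa t_u\rfloor\ge k-1$ on $[c,b_v]$, and equality holds at $v^\star$. Hence $\varphi(b_v)=k$, and $v$ is counted by $A(\varphi)$.

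Next, suppose $v$ is counted by $R(\varphi)$, and let $w$ be its match, which lies in layer $k=\varphi(b_v)$. Some $u_0\in[c,b_v]$ has $\lfloor\kappa t_{u_0}\rfloor=k-1$. Since the coin shows right, Lemma~\ref{lem:threshold}(b) forces $u_0<w$. Thus $w\in S^+$ and $k\ge\varphi(w)\ge\varphi(b_v)=k$, so $w$ is counted by $B(\varphi)$. Distinct requests have distinct matches, which gives $R(\varphi)\le B(\varphi)$.

The number of bad requests with $v^\star\ge c$ is therefore at most
\begin{equation}\label{eq:twomax}
A(\varphi)\le\max_{\psi\in\Psi}\big(A(\psi)-3R(\psi)\big)+3\max_{\psi\in\Psi}B(\psi).
\end{equation}

Now fix $\psi$. Reveal all ranks, and then reveal the coins in arrival order. Whether $v$ is counted by $A(\psi)$ is known before its own coin is revealed. If it is counted, it changes $A(\psi)-3R(\psi)$ by $+1$ or $-2$, with equal probability. Since $(e^{1/3}+e^{-2/3})/2<1$, we obtain $\E[e^{(A(\psi)-3R(\psi))/3}]\le1$. Also, the layers are independent and uniform, so
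\[
\E\big[e^{B(\psi)}\big]\le\Big(1+\frac{e-1}{\kappa}\Big)^s\le e^{2s/\kappa}.
\]
Apply Equation~\eqref{eq:max} with $\lambda=1/3$ and with $\lambda=1$. The right side of Equation~\eqref{eq:twomax} has expectation at most
\[
3\kappa\ln(s+1)+3\Big(\frac{2s}{\kappa}+\kappa\ln(s+1)\Big)\le\frac{12s}{\kappa},
\]
because $\ln(s+1)\le\sqrt s\le s/\kappa^2$.
\end{proof}

\subsection{Summing over the Groups}

The spans may contain far more than $n$ vertices in total. We therefore first set aside the requests that have a rarely used neighbor.

\begin{proof}[Proof of Proposition~\ref{prop:band}]
Let $\varepsilon=\sqrt{h_0/\kappa}$ and $\delta=4\varepsilon$. Let $W=\{u:\E[t_u]\ge\delta\}$. Since $\sum_u\E[t_u]=\E[\alg]\le n$, we have $|W|\le n/\delta$. Call a coarse request \emph{heavy} if $N(v)\subseteq W$, and \emph{light} otherwise. This classification is not random.

Apply Lemma~\ref{lem:group} to the heavy requests. Each span has size at least $\kappa^4$, and the sizes sum to at most $3h_0|W|$. By Lemma~\ref{lem:onegroup}, the expected number of bad heavy requests is at most
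\[
\frac{72h_0n}{\delta\kappa}=18\varepsilon n .
\]

Let $\eta=2\delta+1/\kappa$. We claim that there are at most $2\eta n+2X$ light requests. This is trivial if $\eta\ge1$, so assume $\eta<1$. A light request $v$ has a neighbor $u$ with $\E[t_u]<\delta$, and Lemma~\ref{lem:threshold} gives $r_v\le t_u+1/\kappa$. By Markov's inequality, with probability at least $1/2$ it is matched to a vertex of rank below $\eta$. The expected number of matched vertices of rank below $\eta$ is at most $\eta n+X$, which proves the claim.

Since $1/\kappa\le\varepsilon$, we have $2\eta\le18\varepsilon$, and so $\E[\bad]\le36\varepsilon n+2X$. Substitute this into Lemma~\ref{lem:gain}. The coefficient of $X$ becomes $(1-\frac1{2\kappa})/e-2/\kappa$, which is positive for $\kappa\ge8$. Finally, Lemma~\ref{lem:compare} gives $Z\ge fn/2$, and $16e<44$.
\end{proof}

\section{Combining the Length Scales}\label{sec:mix}

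\subsection{Short Requests}

Proposition~\ref{prop:band} gives no gain for requests of small constant length. For these we use \Ranking{} itself.

\begin{lemma}\label{lem:short}
Suppose that \Ranking{} matches, in expectation, at least $n/4$ requests of length at most $L$. Then it satisfies $\E[\alg]/n\ge1-\frac1e+\frac1{26000L^2}$.
\end{lemma}
\begin{proof}
Let $\gamma=1/(24L)$. Fix a request $v$ of length at most $L$, and write $u=v^\star$. In the run on $G-u$, let $\rho$ be the value of $r_v$. In the same run, let $\sigma$ be the largest value of $r_{v'}$ over the requests $v'$ that precede $v$ and are adjacent to $u$ in $G$, with $\sigma=0$ if there are none. Neither $\rho$ nor $\sigma$ depends on $y_u$.

We have $t_u\ge\max\{\rho,\sigma\}$ and $r_v\le\rho$. If $\sigma<y_u<\rho$, then $u$ is still free when $v$ arrives, and $v$ takes it. Condition on all ranks other than $y_u$. The expectation of $t_u-r_v$ is then at least $\sigma-\rho$ when $\sigma\ge\rho$, and at least $\int_\sigma^\rho(\rho-y)\,\mathrm dy$ otherwise. In both cases it is at least $(\rho-\sigma)^2/2$.

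Consider the disjoint events
\[
E_1=\{\rho<1,\ |\rho-\sigma|>\gamma\},\qquad E_2=\{\rho=1,\ r_v\le1-\gamma\}.
\]
The event $E_1$ does not depend on $y_u$. On $E_2$ we have $t_u-r_v\ge\gamma$, and we always have $t_u-r_v\ge0$. Hence
\[
\E[t_u-r_v]\ge\frac{\gamma^2}{2}\big(\Pr[E_1]+\Pr[E_2]\big).
\]

If $v$ is matched in $G$ and neither event occurs, then one of the following holds.
\begin{itemize}
\item Some neighbor of $v$ has rank above $1-\gamma$. This has probability at most $\gamma L$.
\item In $G-u$, the request $v$ takes a neighbor $w$ with $|y_w-\sigma|\le\gamma$. In this case $w$ is free until $v$ arrives, so $\sigma$ equals the value $\sigma_w$ defined in the same way from the run on $G-u-w$. Since $\sigma_w$ is independent of $y_w$, a union bound over $w$ bounds the probability by $2\gamma L$.
\end{itemize}
Thus $\Pr[E_1]+\Pr[E_2]\ge\Pr[v\text{ is matched}]-1/8$. Summing over all requests of length at most $L$ gives $\sum_v\E[t_{v^\star}-r_v]\ge\gamma^2n/16$. The other terms in Equation~\eqref{eq:dual} are nonnegative and $g'\ge1/e$. So the ratio exceeds $1-1/e$ by at least $\gamma^2/(16e)\ge1/(26000L^2)$.
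\end{proof}

\subsection{The Final Algorithm}

Let $L=16^{50}$, and let $K=2^J$ be the smallest power of two that is at least $2L^2h=2^{401}h$. Divide the lengths from $L$ upward into the sets
\[
\mathcal B_j=[16^j,16^{j+1}-1]\quad(50\le j<J),\qquad \mathcal B_J=\{16^J,16^J+1,\dots\}.
\]
For $50\le j\le J$, define
\[
\lambda_j=2^{\min\{j-50,\;J-j\}/4},\qquad \pi_j=\frac{\lambda_j2^j}{5K}.
\]
Since $\sum_{i\ge0}2^{-3i/4}<2.5$ and $\sum_{i\ge0}2^{-i/4}<6.5$, we have
\begin{equation}\label{eq:weights}
\sum_j\pi_j\le\frac12,\qquad\sum_j\frac1{\lambda_j}\le13,\qquad\sum_j2\lambda_j2^{-j/2}\le13\cdot2^{-25}.
\end{equation}

\begin{tcolorbox}[title=The integral algorithm]
Make one random choice before any request arrives. For each $j$, with probability $\pi_j$, run \RankFlip$(2^j,\mathcal B_j)$. With the remaining probability, run \Ranking{}.
\end{tcolorbox}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(b)]
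Let $f_jn$ be the expected number of requests with length in $\mathcal B_j$ that \Ranking{} matches. Write the expected size of its whole matching as $(1-1/e+\xi)n$. Equation~\eqref{eq:dual} gives $\xi\ge0$.

The root of a nest of depth $i$ is at least $2^{i-1}$ times as long as its shortest interval. So for $j<J$, the requests with length in $\mathcal B_j$ have branching depth at most $4$. Apply Proposition~\ref{prop:band} with $h_0=4$ for $j<J$, and with $h_0=h$ for $j=J$. Using Equation~\eqref{eq:weights} and $\lambda_J=1$, we get
\begin{align*}
\frac{\E[\alg]}{n}-\Big(1-\frac1e\Big)
&\ge\frac\xi2+\frac1{5K}\left(\frac1{44}\sum_j\lambda_jf_j^2-36\Big(13\cdot2^{-25}+\sqrt{h/K}\Big)\right)\\
&\ge\frac\xi2+\frac1{5K}\left(\frac1{44}\sum_j\lambda_jf_j^2-\frac1{20000}\right).
\end{align*}
\Ranking{} matches at least $n/2$ requests, so one of the following cases applies.
\begin{itemize}
\item We have $\sum_jf_j\ge1/4$. By the Cauchy--Schwarz inequality and Equation~\eqref{eq:weights}, $\sum_j\lambda_jf_j^2\ge1/208$. The last bracket is then at least $1/20000$.
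\item In expectation, \Ranking{} matches at least $n/4$ requests of length below $L$. Lemma~\ref{lem:short} and $K\ge2L^2$ give $\xi/2\ge1/(26000K)$.
\end{itemize}
In both cases the improvement is at least $1/(10^5K)$. Since $K<2^{402}h$, this is at least $2^{-420}/h$.
\end{proof}

\section{Tightness and the Classification}

\subsection{The Hard Instance}

We now prove Theorem~\ref{thm:hard}. For $h\le40$ we have $15/h>1/e$ and there is nothing to prove, so assume $h>40$. Let $k=2^a$ be the largest power of two with $5k\le h-1$. Then $k>(h-1)/10$. There are $m=d\,2^{h-1}$ offline vertices, and we identify each tree node with the interval of offline vertices below it.

\paragraph{Construction of the Hard Instance.}
The instance has stages $0,1,\dots,k$. In stage $0$, only the root is active. In stage $t$, each active node $I$ is processed as follows.
\begin{itemize}
\item If $t=k$, or if there are fewer than $a$ levels below $I$, then $|I|$ requests with neighborhood $I$ arrive. We say that $I$ is \emph{flooded}. It receives no further requests.
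\item Otherwise, $|I|/k$ \emph{ordinary} requests with neighborhood $I$ arrive. Then one of the $k$ descendants $a$ levels below $I$ is chosen uniformly at random and is \emph{dropped}. The rest of $I$ is the disjoint union of $a$ nodes, one at each of the $a$ levels below $I$. These nodes are active in stage $t+1$.
\end{itemize}
The random choices are independent of the algorithm. Ordinary requests can be matched to the dropped descendant, and the other requests to their flooded node. Hence $\opt=m$ in every realization.

\subsection{Bounding the Fractional Matching}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
It suffices to bound the expected performance of a deterministic fractional algorithm on this distribution. Let $q=1-1/k$, and let $F$ be the set of vertices in flooded nodes. Each time the active node containing a vertex receives ordinary requests, that vertex avoids being dropped with probability $q$.

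We first bound the probability that a fixed vertex $u$ is flooded before stage $k$. Let $Y_t=(3/2)^D$ if $u$ lies in an active node $D$ levels below the root in stage $t$, and let $Y_t=0$ if it lies in no active node. When a node containing $u$ is split, $u$ moves down $i$ levels with probability $2^{-i}$, for each $i\in[a]$. As $\sum_{i\ge1}(3/4)^i=3$, we have $\E[Y_t]\le3^t$. Flooding before stage $k$ requires $D>h-1-a\ge4k$. By Markov's inequality, its probability is at most
\[
\sum_{t<k}3^t(2/3)^{4k}\le(16/27)^k\le1/k .
\]
The probability that $u$ is flooded in stage $k$ is at most $q^k$. Thus $\E|F|\le(q^k+1/k)m$.

The algorithm places mass at most $|F|$ in $F$, and only ordinary requests can place mass outside $F$. The expected number of ordinary requests in stage $t$ is at most $q^tm/k$. Given the history when such a request is served, each of its neighbors ends up in $F$ with probability at least $q^{k-t}$. So the request places expected mass at most $1-q^{k-t}$ outside $F$. Altogether,
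\[
\frac{\E[\alg]}{m}\le q^k+\frac1k+\sum_{t=0}^{k-1}\frac{q^t}{k}\big(1-q^{k-t}\big)=1-q^k+\frac1k .
\]
Since $q^{k-1}\ge1/e$, this is at most $1-\frac1e+\frac{1+1/e}{k}\le1-\frac1e+\frac{15}{h}$.
\end{proof}

\subsection{Completing the Classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Theorem~\ref{thm:alg}(b) if $h(\mathcal C)$ is finite, and the guarantee of \Ranking{} otherwise.

Suppose a graph in $\mathcal C$ contains a nest of depth $h$. Keep one request for each interval of the nest and one offline vertex from each of its $2^{h-1}$ bottom intervals, and delete all other vertices. The result is $T_h$. So $T_h\in\mathcal C$ if and only if $h\le h(\mathcal C)$. For each such $h$, the class also contains the instances of Theorem~\ref{thm:hard} with $d=1$. This proves the upper bound and the final assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
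In a nest of depth $h$, some path from the root has lengths that shrink by a factor of at least $2$ at each step. The first three restrictions therefore bound the branching depth by $1+\lfloor\log_2m\rfloor$, $1+\lfloor\log_2\Delta\rfloor$, and $k$, respectively. With these values of $h$, the instances of Theorem~\ref{thm:hard} obey the restrictions, where we use the given $d$ in the second case and $d=1$ in the others. Theorems~\ref{thm:alg} and~\ref{thm:hard} then give the first three rows.

For the last two rows, we show that the branching depth is at most $2$. Consider a nest of depth $3$ with root $R$, children $A$ and $B$, and bottom intervals $A_0,A_1\subset A$ and $B_0,B_1\subset B$. The second bottom interval from the left lies in the interior of $R$, which violates the fourth restriction.

Finally, suppose the graph is doubly convex, and restrict the order on requests to these seven. An offline vertex in $A_i$ shows that $\{R,A,A_i\}$ is consecutive, for both $i=0$ and $i=1$. Hence the two requests next to $R$ in this order are $A$ and one of $A_0,A_1$. By symmetry they are also $B$ and one of $B_0,B_1$, a contradiction.
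\end{proof}

\end{document}
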